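\documentclass[12pt,a4paper]{amsproc}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{exam}[theorem]{Example}
\newtheorem{obs}[theorem]{Remark}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\DQ}{D_{\mathbb{Q}}}
\newcommand{\cc}{{}^{\frown}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\per}{\mathrm{per}}

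\title[Tight--minimal dichotomies for analytic quasi-orders]
{Tight--minimal dichotomies for analytic quasi-orders and for permutations of block sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the tight--minimal dichotomy holds for every analytic quasi-order on block sequences which contains inclusion, and inside every family of block sequences which admits diagonalization. This contains the dichotomy of C\'aceres-Rigo and Ferenczi for admissible systems of blocks, and gives dichotomies for Lipschitz, uniform and coarse embeddings. We also prove the dichotomy for permutations of block sequences, which they left open, with a stronger minimal alternative: every basis has a block sequence which is either tight for such embeddings or block equivalence minimal. Finally, we answer a question of theirs by constructing an unconditional basis with no spreading subsequence, all of whose subsequences span isomorphic spaces.
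\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Unless we say otherwise, Banach spaces are real, separable and infinite dimensional, and subspaces are closed and infinite dimensional. W.~T.~Gowers \cite{Go} proposed to classify Banach spaces up to subspaces by means of dichotomies. Each dichotomy presents two incompatible hereditary properties and asserts that every space has a subspace with one of them.

A space is \emph{minimal} if it embeds isomorphically into each of its subspaces. A space $Y$ is \emph{tight} in a basis $(x_n)_n$ if there are intervals $I_0<I_1<\cdots$ such that, for every infinite $A\subseteq\N$, $Y$ does not embed into $[x_n:n\notin\bigcup_{i\in A}I_i]$. A basis is tight if every space is tight in it. Building on work of A.~M.~Pelczar \cite{Pe} and V.~Ferenczi \cite{Fe}, Ferenczi and Ch.~Rosendal showed that these two properties form a dichotomy.

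\begin{theorem}[Third dichotomy, \cite{FR}]
Every Banach space has a minimal subspace or a subspace with a tight basis.
\end{theorem}

This result has been extended in several directions. Rosendal \cite{R2} obtained a version with ordinal indices. W.~Cuellar Carrera, N.~de Rancourt and Ferenczi \cite{CRF} obtained local versions, in which all subspaces are taken from a prescribed family, such as the non-Hilbertian ones. A.~C.~C\'aceres-Rigo and Ferenczi \cite{CF} varied the notion of embedding. They fix a set $\DD_E$ of vectors and a closed set $\A_E\subseteq(\DD_E)^\omega$, and say that $(y_n)_n$ $\A_E$-embeds into $X$ if it is equivalent to a member of $\A_E$ lying in $X$. The pair $(\DD_E,\A_E)$ is an \emph{admissible system of blocks} if it satisfies certain axioms of substitution, extension and approximation. Their theorem is the closest predecessor of ours.

\begin{theorem}[\cite{CF}]\label{CFthm}
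If $(\DD_E,\A_E)$ is an admissible system of blocks for a space $E$ with a normalized basis, then some $\DD_E$-block subspace of $E$ is $\A_E$-tight or $\A_E$-minimal.
\end{theorem}

In all these results the embeddings are linear maps, and the proofs use their action on vectors. We show that only transitivity and definability are needed.

Let $D$ be any countable set of blocks, and let $bb(D)$ be the Polish space of block sequences with terms in $D$. Write $Y\le X$ when the span of $Y$ is contained in the span of $X$. An \emph{embedding relation} is an analytic quasi-order $\preceq$ on $bb(D)$ such that $Y\le X$ implies $Y\preceq X$. Tightness for $\preceq$ is defined by intervals, as above. A family $\HH\subseteq bb(D)$ is \emph{diagonal} if it is closed under taking tails and its decreasing sequences can be diagonalized within it; the basic example is $\HH=bb(D)$. Precise definitions are in Sections \ref{sec:blocks} and \ref{sec:tight}. Our main theorem is the following.

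\begin{theorem}\label{main}
Let $\preceq$ be an embedding relation on $bb(D)$, let $\HH$ be a diagonal family, and let $X^0\in\HH$. There is $X\le X^0$ in $\HH$ with one of the following properties:
\begin{itemize}
\item[(1)] every $Y\le X$ in $\HH$ is $\preceq$-tight in some tail of $X$;
\item[(2)] $X\preceq Y$ for every $Y\le X$ in $\HH$.
\end{itemize}
If $\preceq$ is stable under finite changes, then in {\rm(1)} every such $Y$ is $\preceq$-tight in $X$ itself.
\end{theorem}

Theorem \ref{CFthm} follows, without its closedness, extension and approximation hypotheses (Corollary \ref{cor:adm}). We also obtain a dichotomy, and its non-Hilbertian version, for every analytic quasi-order between Banach spaces which is weaker than isomorphic embeddability (Corollary \ref{cor:spaces}). This applies to Lipschitz, uniform and coarse embeddings. Neither transitivity nor analyticity can simply be dropped from Theorem \ref{main} (Proposition \ref{sharp}).

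One natural notion of embedding is not covered by Theorem \ref{main}, because it is not preserved under composition: equivalence to a \emph{permutation of a block sequence}. A dichotomy for it was stated in \cite[Theorem 3.16]{FR}. C\'aceres-Rigo and Ferenczi pointed out that the proof does not apply to this case, and they left the statement open. We prove it, and we show that the permutations can be removed from the minimal alternative.

\begin{theorem}\label{perm}
Every basis has a normalized block sequence $(x_n)_n$ with exactly one of the following properties:
\begin{itemize}
\item[(1)] for every basic sequence $(y_n)_n$ there are intervals $I_0<I_1<\cdots$ such that, for every infinite $A\subseteq\N$, $(y_n)_n$ is not equivalent to any permutation of a block sequence of $(x_n:n\notin\bigcup_{i\in A}I_i)$;
\item[(2)] for some $K$, every block sequence of $(x_n)_n$ has a further block sequence which is $K$-equivalent to $(x_n)_n$.
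\end{itemize}
\end{theorem}

Property (2) is the uniform version of \emph{block equivalence minimality}. It is strictly stronger than the minimal alternative stated in \cite{FR}; see Remark \ref{rem:S}.

Our last result concerns subsequences. A basic sequence is \emph{spreading} if it is equivalent to all its subsequences. The question which closes \cite{CF} asks whether a basic sequence must have a spreading subsequence if all its subsequences span isomorphic spaces. The answer is negative.

\begin{theorem}\label{example}
There is a normalized unconditional basis which has no spreading subsequence, and each of whose subsequences spans a space isomorphic to Pe\l czy\'nski's universal space.
\end{theorem}

\subsection{A sketch of the proof}
We follow the outline of \cite{Pe,Fe,FR,CF}. Failure of tightness yields strategies in an asymptotic game. A stabilization over countably many states turns these into strategies for playing from one fixed subspace $L$ into an arbitrary subspace $M$ of $L$. Two embeddings are then composed. We also use the description of tightness by Baire category due to Ferenczi and G.~Godefroy \cite{FG}, and the standard unfolding of an analytic set into a closed one \cite[\S21]{Ke}.

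The difference lies in the states. In the earlier proofs a state records some vectors together with their images. Here it records initial segments of two block sequences $Y$ and $Z$, and of a witness for $Y\preceq Z$. Player II does not map the vectors chosen by player I anywhere. She only has to include them in the span of the sequence $Y$ which she is building. This makes sense for an arbitrary relation, and no approximation is needed. The argument is given in Section \ref{sec:min}.

For permutations we need one more step, carried out in Section \ref{sec:ladders}. After passing to a subsequence, the permutations can be taken either all to be the identity, or all to reverse consecutive finite intervals. Ramsey's theorem is used for a similar purpose in \cite[Section 10]{CF}, in the case of subsequences. In the final composition we align the intervals of the two embeddings, so that the two reversals cancel.

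We do not study the continuous dependence of the intervals on $Y$, which is obtained in \cite{FR} for isomorphic embeddings, nor the ordinal indices of \cite{R2}.

\section{Preliminaries}

We write $\N=\{0,1,\dots\}$. Let $E$ be a Banach space with a normalized basis $(e_n)_n$. Supports refer to this basis, and the \emph{range} of a finitely supported vector is the least interval containing its support. We write $u<v$ if $\max\supp u<\min\supp v$, and $m<v$ if $m<\min\supp v$. As in \cite{CF}, the blocks which witness an embedding need not be normalized.

For two finite or infinite sequences of vectors of the same length, $(x_n)\sim_K(y_n)$ means that
\[
K^{-1}\Big\|\sum a_nx_n\Big\|\le\Big\|\sum a_ny_n\Big\|\le K\Big\|\sum a_nx_n\Big\|
\]
for all finitely supported scalar sequences $(a_n)$. We write $(x_n)\sim(y_n)$ if this holds for some $K$.

Let $\DQ$ be the set of non-zero finite rational combinations of $(e_n)_n$. We use two standard consequences of the principle of small perturbations, valid for any block sequence $(x_n)_n$ with terms in $\DQ$. First, every block sequence of $(x_n)_n$ is $2$-equivalent to one with terms in $\DQ$ and the same supports. Second, every subspace of $[x_n]_n$ contains an isomorphic copy of the span of a block sequence of $(x_n)_n$ with terms in $\DQ$.

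The length of a finite sequence $s$ is $|s|$, concatenation is written $s\cc t$, and $s\sqsubseteq t$ means that $s$ is an initial segment of $t$. We identify $2^\omega$ with the power set of $\N$, and a finite binary string $\sigma$ with the set $\{i:\sigma(i)=1\}$ when convenient. The basic open set determined by $\sigma$ is $\NN_\sigma$.

\subsection{Two lemmas on Baire category}

\begin{lemma}[{\cite[Corollary 2.4]{FG}}]\label{intervals}
Let $\EE\subseteq2^\omega$ be closed under supersets.
\begin{itemize}
\item[(a)] $\EE$ is meager if and only if there are intervals $I_0<I_1<\cdots$ such that every member of $\EE$ meets all but finitely many $I_i$.
\item[(b)] $\EE$ is comeager if and only if there are intervals $J_0<J_1<\cdots$ such that every set containing infinitely many $J_i$ belongs to $\EE$.
\end{itemize}
\end{lemma}

Let $\Omega$ be a countable set and $C\subseteq2^\omega\times\Omega^\omega$. For $v\in\Omega^{<\omega}$ put
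\[
C_v=\{B\in2^\omega:(B,\alpha)\in C\text{ for some }\alpha\sqsupseteq v\}.
\]
Let $P(C)$ be the countable set of pairs $(\sigma,v)$ such that $C_v\cap\NN_{\sigma'}$ is non-meager for every $\sigma'\sqsupseteq\sigma$. One pair \emph{extends} another if it does so in both coordinates. If $(\sigma,v)\in P(C)$, then in particular some $(B,\alpha)\in C$ satisfies $B\in\NN_\sigma$ and $v\sqsubseteq\alpha$.

\begin{lemma}\label{unfold}
If $C_\emptyset$ is non-meager, then $P(C)\ne\emptyset$. If $C_\emptyset$ is comeager, then $(\emptyset,\emptyset)\in P(C)$. If $(\sigma,v)\in P(C)$, $\sigma'\sqsupseteq\sigma$ and $l\ge|v|$, then some $(\sigma'',v')\in P(C)$ extends $(\sigma',v)$ and has $|v'|=l$.
\end{lemma}

\begin{proof}
A set which is non-meager in $\NN_{\sigma'}$ is non-meager in every basic open subset of some $\NN_{\sigma''}$ with $\sigma''\sqsupseteq\sigma'$. Otherwise it would be meager in a dense open subset of $\NN_{\sigma'}$. This gives the first assertion, and the second is clear. For the third, $C_v$ is the countable union of the sets $C_{v'}$ with $v'\sqsupseteq v$ and $|v'|=l$, so one of these is non-meager in $\NN_{\sigma'}$.
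\end{proof}

\section{Sets of blocks and embedding relations}\label{sec:blocks}

\subsection{Definitions and notations}
In order to treat bases and finite-dimensional decompositions together, we let a block consist of several vectors.

\begin{defi}
A \emph{block} is a non-empty finite set of non-zero finitely supported vectors of $E$. Its support is the union of their supports, and a vector is identified with its singleton. A \emph{set of blocks} is a countable set $D$ of blocks which contains an infinite sequence $x_0<x_1<\cdots$. We denote by $bb(D)$ the set of all such sequences in $D$.
\end{defi}

With $D$ discrete, $bb(D)$ is a closed subset of $D^\omega$, hence Polish. Once $D$ is fixed, finite block sequences are also understood to have terms in $D$. Inequalities such as $m<t$ and $s<t$ between finite block sequences refer to their supports.

For a finite or infinite block sequence $X$, let $[X]$ be its closed linear span. We write $Y\le X$ if $[Y]\subseteq[X]$, and $Y\le^*X$ if $Y'\le X$ for some tail $Y'$ of $Y$. For $X=(x_n)_n$ and $B\subseteq\N$, let $X|B=(x_n)_{n\in B}$. Note that $n\le\min\supp x_n$.

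A finitely supported vector $u\in[X]$ lies in the span of those terms of $X$ whose range meets $\supp u$, as one sees by applying the interval projections of $(e_n)_n$. Hence $\le^*$ is transitive, and we have the following fact.
\begin{equation}\label{far}
\parbox{0.85\textwidth}{If $Y\le^*X$ and $X'$ is a tail of $X$, there is $n$ such that every finite block sequence $a$ with $n<a\le Y$ satisfies $a\le r$ for some finite $r\sqsubseteq X'$.}
\end{equation}

\begin{defi}
An \emph{embedding relation} on $bb(D)$ is a transitive relation $\preceq$ which is an analytic subset of $bb(D)^2$ and contains $\le$. It is \emph{stable under finite changes} if for every finite block sequence $s$ there is $k$ such that
\[
s\cc Z\preceq t\cc Z
\]
whenever both sides belong to $bb(D)$ and $|t|\ge k$.
\end{defi}

\subsection{Diagonal families}

\begin{defi}
A non-empty set $\HH\subseteq bb(D)$ is \emph{diagonal} if it contains the tails of its members and if, for all $X_0\ge X_1\ge\cdots$ in $\HH$, some $X\in\HH$ satisfies $X\le^*X_n$ for every $n$.
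\end{defi}

The set $bb(D)$ is diagonal. By passing to tails, one sees that $\le^*$-decreasing sequences in a diagonal family also have lower bounds, and that the lower bound may be chosen $\le X_0$. The next lemma is the usual stabilization principle; compare \cite[Lemma 2.1]{Pe}.

\begin{lemma}\label{stab}
Let $\HH$ be diagonal and let $\mu$ map $\HH$ to the subsets of a countable set, with $\mu(Y)\subseteq\mu(X)$ whenever $Y\le^*X$. Then below each $X^0\in\HH$ there is $M_0\le X^0$ in $\HH$ such that $\mu(M)=\mu(M_0)$ for all $M\le^*M_0$ in $\HH$.
\end{lemma}

\begin{proof}
Enumerate the countable set as $(\xi_j)_j$ and put $X_0=X^0$. Choose $X_{j+1}\le X_j$ in $\HH$ with $\xi_j\notin\mu(X_{j+1})$ if this is possible, and put $X_{j+1}=X_j$ otherwise. Let $M_0\le X^0$ in $\HH$ be a $\le^*$-lower bound. If $\xi_j\in\mu(M_0)$, the choice was impossible at step $j$. Every $M\le^*M_0$ in $\HH$ has a tail $M'\le X_j$, so $\xi_j\in\mu(M')\subseteq\mu(M)$.
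\end{proof}

\subsection{Interpretations}

\begin{exam}\label{ex:adm}
Let $\DD_E$ be a countable set of non-zero finitely supported vectors which contains the basis, and let $D$ consist of its normalized members. Let $\A_E\subseteq(\DD_E)^\omega$ be analytic, and suppose that:
\begin{itemize}
\item[(i)] $bb(D)\subseteq\A_E$;
\item[(ii)] if $(x_i)_i\in bb(D)$, $(\sum_i\lambda_i^nx_i)_n\in\A_E$ and $(v_i)_i\in\A_E$, then $(\sum_i\lambda_i^nv_i)_n\in\A_E$.
\end{itemize}
These conditions are part of the definition of an admissible set in \cite{CF}. Put $Y\preceq X$ if $Y\sim(u_n)_n$ for some $(u_n)_n\in\A_E\cap[X]^\omega$. This relation is analytic, contains $\le$ by (i), and is transitive by (ii). It is stable under finite changes, since $s\cc Z$ is equivalent to a subsequence of $t\cc Z$ when $|t|\ge|s|$.
\end{exam}

\begin{exam}\label{ex:spaces}
Let $SB$ be the set of subspaces of $C[0,1]$, with the Effros Borel structure. Let $\preceq$ be an analytic quasi-order on $SB$ such that $Y\preceq X$ whenever $Y$ embeds isomorphically into $X$. It is invariant under isomorphism, so we regard it as a relation between Banach spaces. The map $X\mapsto[X]$ is Borel, so $[Y]\preceq[X]$ defines an embedding relation on any $bb(D)$. It is stable under finite changes, with $k=\dim[s]$.

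Examples are isomorphic, Lipschitz, uniform and coarse embeddability. In each case the existence of an embedding is witnessed by the images of a dense sequence together with countably many numerical bounds, so the relation is analytic.
\end{exam}

\begin{exam}
Isometric and almost isometric embeddability are embedding relations on any $bb(D)$. So is complemented embeddability, when $(e_n)_n$ is unconditional and $D=\{e_n:n\in\N\}$. The last of these is stable under finite changes.
\end{exam}

\section{Results on tightness}\label{sec:tight}

Fix an embedding relation $\preceq$ on $bb(D)$. By convention, $Y\not\preceq X|B$ when $B$ is finite.

\begin{defi}
We say that $Y$ is \emph{$\preceq$-tight in $X$} if there are intervals $I_0<I_1<\cdots$ such that
$Y\not\preceq X|(\N\setminus\bigcup_{i\in A}I_i)$ for every infinite $A\subseteq\N$.
\end{defi}

The set
\[
\EE(Y,X)=\{B\in2^\omega:Y\preceq X|B\}
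\]
is analytic, so it has the Baire property. It is closed under supersets. For linear embeddings, parts (a) and (c) below are in \cite{FG} and \cite{CF}.

\begin{prop}\label{category}
Let $X,Y\in bb(D)$.
\begin{itemize}
\item[(a)] $Y$ is $\preceq$-tight in $X$ if and only if $\EE(Y,X)$ is meager.
\item[(b)] $Y$ is $\preceq$-tight in some tail of $X$ if and only if $\EE(Y,X)$ is not comeager.
\item[(c)] If $\preceq$ is stable under finite changes, then $\EE(Y,X)$ is meager or comeager.
\end{itemize}
\end{prop}

\begin{proof}
Write $\EE=\EE(Y,X)$. Part (a) is Lemma \ref{intervals}(a).

(b) By (a), $Y$ is tight in $(x_i)_{i\ge n}$ exactly when $\EE$ is meager in $\NN_{0^n}$. In that case $\EE$ is not comeager. Conversely, if $\EE$ is not comeager, it is meager in some $\NN_\sigma$. Put $n=|\sigma|$. The homeomorphism $B\mapsto\sigma\cup B$ of $\NN_{0^n}$ onto $\NN_\sigma$ sends members of $\EE$ to members of $\EE$. So $\EE$ is meager in $\NN_{0^n}$.

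(c) Suppose that $\EE$ is comeager in some $\NN_\sigma$, and let $k$ be associated with $s=X|\sigma$. Let $\sigma'$ be any string of length $n\ge|\sigma|$ with at least $k$ ones. For comeager many $B\in\NN_{0^n}$ we have $\sigma\cup B\in\EE$, and therefore $\sigma'\cup B\in\EE$. Thus $\EE$ is comeager in $\NN_{\sigma'}$. The union of these sets $\NN_{\sigma'}$ is dense.
\end{proof}

\begin{prop}
For $\HH=bb(D)$, the two properties in Theorem \ref{main} are incompatible, and each passes from $X$ to every $Z\le X$.
\end{prop}

\begin{proof}
If (2) holds, then $\EE(X,X)$ contains every infinite set, so (1) fails. Property (2) is hereditary by transitivity. For (1), let $Z\le X$ and suppose that $\EE(Y,Z)$ is comeager, with intervals $J_i$ as in Lemma \ref{intervals}(b). There are finite intervals $J'_i$ with $Z|J_i\le X|J'_i$ and $\min J_i'\to\infty$. Every set containing infinitely many $J'_i$ belongs to $\EE(Y,X)$, which is therefore comeager.
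\end{proof}

\section{Games for tightness}\label{sec:ladders}

A \emph{move} is a triple $(s,t,w)$, where $s$ and $t$ are non-empty finite block sequences and $w\in\N$. A \emph{position} is a finite sequence of moves $p=((s_i,t_i,w_i))_{i<k}$ with $s_0<\dots<s_{k-1}$ and $t_0<\dots<t_{k-1}$. We put
\[
s(p)=s_0\cc\cdots\cc s_{k-1},\qquad t(p)=t_0\cc\cdots\cc t_{k-1},\qquad w(p)=(w_0,\dots,w_{k-1}).
\]
There are countably many positions. A \emph{rule} is any set $T$ of positions.

\begin{defi}
Let $X,Y\in bb(D)$. A \emph{$T$-ladder from $Y$ to $X$} is a set $S\subseteq T$ such that, for every $p\in S$:
\begin{itemize}
\item[(i)] $s(p)\sqsubseteq Y$;
\item[(ii)] for every $m$ there is a move $(s,t,w)$ with $|s|\ge m$, $m<t\le X$ and $p\cc(s,t,w)\in S$.
\end{itemize}
The union of all these ladders is a ladder, which we denote by $W_T(Y,X)$. We write $Y\to_TX$ if it contains the empty position.
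\end{defi}

Thus $Y\to_TX$ says that player II can stay in $T$ forever in the asymptotic game where player I chooses the integers $m$ and she answers as in (i) and (ii). By \eqref{far},
\begin{equation}\label{mono}
X\le^*X'\quad\Longrightarrow\quad W_T(Y,X)\subseteq W_T(Y,X').
\end{equation}

\subsection{Ladders for analytic relations}
Let $\preceq$ be an embedding relation. Fix a closed set $F\subseteq bb(D)^2\times\N^\omega$ whose projection is $\preceq$. Let $T_F$ be the set of positions $p$ for which some $(Y,Z,\alpha)\in F$ satisfies $s(p)\sqsubseteq Y$, $t(p)\sqsubseteq Z$ and $w(p)\sqsubseteq\alpha$.

\begin{lemma}\label{ladder1}
If $\EE(Y,X)$ is comeager, then $Y\to_{T_F}X$.
\end{lemma}

\begin{proof}
Let $C$ be the set of pairs $(B,\alpha)$ with $B$ infinite and $(Y,X|B,\alpha)\in F$. Then $C_\emptyset=\EE(Y,X)$. Let $S$ be the set of positions $p$ such that $s(p)\sqsubseteq Y$ and, for some string $\sigma$,
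\[
t(p)=X|\sigma\qquad\text{and}\qquad(\sigma,w(p))\in P(C).
\]
Then $S\subseteq T_F$, and $\emptyset\in S$ by Lemma \ref{unfold}.

Let $p\in S$, with string $\sigma$, and let $m\in\N$. Lemma \ref{unfold} gives $w\in\N$ and $\sigma''\sqsupseteq\sigma\cc0^{m+1}\cc1$ such that $(\sigma'',w(p)\cc w)\in P(C)$. Write $X|\sigma''=t(p)\cc t$. Then $t$ is non-empty and $m<t\le X$. If $s$ consists of the $m+1$ terms of $Y$ which follow $s(p)$, then $p\cc(s,t,w)\in S$. So $S$ is a ladder.
\end{proof}

\subsection{Ladders for permutations}
In this subsection $D=\DQ$. For a finite sequence $t$, let $t^+=t$, and let $t^-$ be $t$ in reverse order. For $\epsilon\in\{+,-\}$ and an integer $K\ge1$, let $T(\epsilon,K)$ be the set of positions $((s_i,t_i,0))_{i<k}$ such that $|s_i|=|t_i|$ for all $i$ and
\[
s_0\cc\cdots\cc s_{k-1}\ \sim_K\ t_0^\epsilon\cc\cdots\cc t_{k-1}^\epsilon .
\]
Let $\EE_{\per}(Y,X)$ be the set of infinite $B$ such that $Y$ is equivalent to a permutation of a block sequence of $X|B$. This set is closed under supersets.

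\begin{lemma}\label{ladder2}
Let $X,Y\in bb(\DQ)$, and suppose that $\EE_{\per}(Y,X)$ is non-meager. Then $Y'\to_{T(\epsilon,K)}X$ for some subsequence $Y'$ of $Y$, some sign $\epsilon$ and some $K$.
\end{lemma}

\begin{proof}
Write $X=(x_n)_n$ and $Y=(y_n)_n$. We divide the proof into five steps.

\smallskip
\emph{1. Unfolding.} For an integer $K$, let $C$ be the set of pairs $(B,(v_n)_n)\in2^\omega\times(\DQ)^\omega$ such that
\[
v_n\in[X|B]\ \text{ for all }n,\qquad(v_n)_n\sim_KY,\qquad v_n<v_{n'}\text{ or }v_{n'}<v_n\ \text{ for }n\ne n'.
\]
By perturbation, $\EE_{\per}(Y,X)$ is covered by the projections of these sets as $K$ varies. Fix $K$ for which $C_\emptyset$ is non-meager. Put $P=P(C)$, and write its members as $c=(\sigma^c,v^c)$. For each $c\in P$, the terms of $v^c$ lie in $[X]$, and $v^c$ is $K$-equivalent to an initial segment of $Y$.

\smallskip
\emph{2. A limiting order for each $c\in P$.} For every $m$ use Lemma \ref{unfold} to choose an extension $c_m\in P$ of $c$ with
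\[
\sigma^{c_m}\sqsupseteq\sigma^c\cc0^{m+1},\qquad|v^{c_m}|\ge m.
\]
The terms of $v^{c_m}$ are disjointly supported combinations of vectors $x_i$ with $i<|\sigma^c|$ or $i>m$. Hence all but at most $|\sigma^c|$ of them are $>m$.

Fix a non-principal ultrafilter $\mathcal U$ on $\N$. There are at most $|\sigma^c|$ indices $n$ for which $m<v_n^{c_m}$ fails for $\mathcal U$-almost all $m$. Choose $l(c)\ge|v^c|$ larger than all these indices. Give a pair $n<n'$ the $c$-color $+$ if $v_n^{c_m}<v_{n'}^{c_m}$ for $\mathcal U$-almost all $m$, and the $c$-color $-$ otherwise.

Since $P$ is countable, Ramsey's theorem and a diagonalization give an infinite $N\subseteq\N$ which has, for each $c$, a tail homogeneous for the $c$-coloring. Let $\epsilon(c)$ be its color, and increase $l(c)$ so that $N\cap[l(c),\infty)$ is homogeneous. Taking $d=c_{m'}$ for a suitable $m'\ge m$, we obtain:
\begin{itemize}
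\item[$(*)$] For every $c\in P$, every finite $b\subseteq N\cap[l(c),\infty)$ and every $m$, there is an extension $d\in P$ of $c$ such that $b\subseteq[0,|v^d|)$ and $((v_n^d)_{n\in b})^{\epsilon(c)}$ is a block sequence supported after $m$.
\end{itemize}
If $d$ has this property, so does every extension of $d$ in $P$.

\smallskip
\emph{3. Fixing the sign.} If every member of $P$ has an extension $c$ with $\epsilon(c)=+$, put $\epsilon=+$ and $Q=\{c:\epsilon(c)=+\}$. Otherwise some member of $P$ has no such extension; let $Q$ be the set of its extensions in $P$, and put $\epsilon=-$. In both cases $Q\ne\emptyset$, $\epsilon(c)=\epsilon$ on $Q$, and every extension in $P$ of a member of $Q$ has a further extension in $Q$. So for $c\in Q$ we may take $d\in Q$ in $(*)$.

\smallskip
\emph{4. The subsequence.} Enumerate $Q=\{c^0,c^1,\dots\}$, and choose $n_0\in N$ with $n_0\ge l(c^0)$. Suppose that $n_0<\dots<n_j$ have been chosen. For each $i\le j$, let $d(i,j)\in Q$ be given by $(*)$ for
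\[
c=c^i,\qquad b=\{n_0,\dots,n_j\}\cap[l(c^i),\infty),\qquad m=j.
\]
Choose $n_{j+1}>n_j$ in $N$ with $n_{j+1}\ge l(d(i,j))$ for all $i\le j$. Put $Y'=(y_{n_j})_j$.

\smallskip
\emph{5. The ladder.} Let $S$ be the set of positions $p=((s_i,t_i,0))_{i<k}$ with the following properties. First, $|s_i|=|t_i|$ for all $i$, and $s(p)\sqsubseteq Y'$. Second, with $h=|s(p)|$, there is $c\in Q$ such that
\[
n_j<|v^c|\ \text{ for }j<h,\qquad l(c)\le n_h,\qquad t_0^\epsilon\cc\cdots\cc t_{k-1}^\epsilon=(v^c_{n_j})_{j<h}.
\]
By Step 1, $S\subseteq T(\epsilon,K)$. The empty position belongs to $S$, with witness $c^0$.

Let $p\in S$ have witness $c^i$, and let $m\in\N$. Take $j\ge\max\{i,h+m\}$ beyond the support of $t(p)$, and put $d=d(i,j)$. Since $|v^{c^i}|\le l(c^i)\le n_h$, the set $b$ used to define $d$ is $\{n_h,\dots,n_j\}$. Put
\[
s=(y_{n_h},\dots,y_{n_j}),\qquad t=(v^d_{n_h},\dots,v^d_{n_j})^\epsilon .
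\]
Then $|s|\ge m$, and $t$ is a block sequence with $j<t\le X$. As $d$ extends $c^i$ and $l(d)\le n_{j+1}$, the position $p\cc(s,t,0)$ belongs to $S$, with witness $d$. So $S$ is a ladder from $Y'$ to $X$.
\end{proof}

\section{Games for minimality}\label{sec:min}

We return to an arbitrary set of blocks $D$.

\begin{defi}
Let $T$ be a rule and $L,M\in bb(D)$. Round $k$ of the game $G_T(L,M)$ is played as follows:
\begin{itemize}
\item player {\rm II} chooses an integer $n_k$;
\item player {\rm I} chooses a non-empty finite block sequence $a_k$ with $n_k<a_k\le L$;
\item player {\rm II} chooses a move $(s_k,t_k,w_k)$ with $a_k\le s_k$ and $t_k\le M$.
\end{itemize}
Player {\rm II} wins if $((s_i,t_i,w_i))_{i\le k}\in T$ for every $k$.
\end{defi}

Both dichotomies rest on the next proposition, which assumes nothing about the rule.

\begin{prop}\label{key}
Let $T$ be a rule, $\HH$ a diagonal family and $X^0\in\HH$. Suppose that for every $X\le X^0$ in $\HH$ there is $Y\le^*X$ in $\HH$ with $Y\to_TX$. Then there is $L\le X^0$ in $\HH$ such that {\rm II} has a winning strategy in $G_T(L,M)$ for every $M\le L$ in $\HH$.
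\end{prop}

\begin{proof}
A \emph{state} is a pair $(p,r)$, where $p$ is a position and $r$ is a finite block sequence, possibly empty. For $X\in\HH$, let $\tau(X)$ be the set of states $(p,r)$ for which there is $Y\in\HH$ with
\[
Y\le^*X,\qquad r\sqsubseteq Y,\qquad p\in W_T(Y,X).
\]
By \eqref{mono}, $\tau$ is monotone. Lemma \ref{stab} gives $M_0\le X^0$ in $\HH$ such that $\tau(M)=\tau(M_0)$ for all $M\le^*M_0$ in $\HH$.

Call a position $p$ \emph{good} if $(p,\emptyset)\in\tau(M_0)$. Good positions belong to $T$, and the empty position is good by hypothesis. Enumerate the good positions as $p_0,p_1,\dots$, and put $Y_{-1}=M_0$. Given $Y_{j-1}\le^*M_0$ in $\HH$, we have $(p_j,\emptyset)\in\tau(Y_{j-1})$. So there is $Y_j\le^*Y_{j-1}$ in $\HH$ with
\[
p_j\in W_T(Y_j,Y_{j-1})\subseteq W_T(Y_j,M_0).
\]
Choose $L\le M_0$ in $\HH$ with $L\le^*Y_j$ for all $j$. Fix $M\le L$ in $\HH$.

\begin{claim}
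For every good position $p$ there is $n$ with the following property. For every finite block sequence $a$ with $n<a\le L$, there is a move $(s,t,w)$ such that $a\le s$, $t\le M$ and $p\cc(s,t,w)$ is good.
\end{claim}

Let $p=p_j$, so that $s(p)\sqsubseteq Y_j$. Apply \eqref{far} to $L$ and to the tail of $Y_j$ which follows $s(p)$, obtaining $n$. Given $a$ with $n<a\le L$, there is a finite $r$ such that
\[
s(p)\cc r\sqsubseteq Y_j\qquad\text{and}\qquad a\le r.
\]
The sequence $Y_j$ shows that the state $(p,s(p)\cc r)$ belongs to $\tau(M_0)$, which equals $\tau(M)$. Hence there is $Y\le^*M$ in $\HH$ with $s(p)\cc r\sqsubseteq Y$ and $p\in W_T(Y,M)$. By the ladder property there is a move $(s,t,w)$ such that $|s|\ge|r|$, $t\le M$ and
\[
q=p\cc(s,t,w)\in W_T(Y,M).
\]
Both $s(p)\cc s$ and $s(p)\cc r$ are initial segments of $Y$. Therefore $r\sqsubseteq s$, and so $a\le s$. Finally, $Y$ shows that $(q,\emptyset)\in\tau(M)=\tau(M_0)$. This proves the Claim.

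Starting from the empty position, II uses the Claim in each round to choose her integer and her move. All the positions she reaches are good, so she wins.
\end{proof}

\section{Tight--minimal dichotomies}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no $X\le X^0$ in $\HH$ satisfies (1). By Proposition \ref{category}(b), for each such $X$ there is $Y\le X$ in $\HH$ with $\EE(Y,X)$ comeager. Then $Y\to_{T_F}X$ by Lemma \ref{ladder1}. Let $L$ be given by Proposition \ref{key} for the rule $T_F$.

Choose $Y^0\le L$ in $\HH$ with $\EE(Y^0,L)$ comeager, and let $J_0<J_1<\cdots$ be intervals for this set as in Lemma \ref{intervals}(b). We show that $Y^0$ satisfies (2).

Let $M\le Y^0$ belong to $\HH$. In $G_{T_F}(L,M)$, let II follow her winning strategy. Let I play $a_k=L|J_{i_k}$, where $i_0<i_1<\cdots$ and $\min J_{i_k}>n_k$. Put
\[
B=\bigcup_kJ_{i_k},\qquad Y=s_0\cc s_1\cc\cdots,\qquad Z=t_0\cc t_1\cc\cdots,\qquad\alpha=(w_k)_k .
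\]
All the positions of this run lie in $T_F$, and $F$ is closed. Hence $(Y,Z,\alpha)\in F$, and
\[
Y^0\preceq L|B\le Y\preceq Z\le M.
\]
By transitivity, $Y^0\preceq M$. The last assertion of the theorem follows from Proposition \ref{category}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{perm}]
The two properties are incompatible, as one sees by taking $(y_n)_n=(x_n)_n$ in (1). Neither is affected by rescaling the vectors $x_n$, so we may work in $\HH=bb(\DQ)$ and normalize at the end.

Suppose that no $X\in bb(\DQ)$ satisfies (1). By Lemma \ref{intervals}(a), for every $X$ there is a basic sequence $Y$ with $\EE_{\per}(Y,X)$ non-meager. In particular $Y$ is equivalent to a permutation of a block sequence of $X$, which we may take in $bb(\DQ)$. The set $\EE_{\per}(Y,X)$ does not change when $Y$ is permuted or replaced by an equivalent sequence. So we may assume that $Y\in bb(\DQ)$ and $Y\le X$. By Lemma \ref{ladder2}, the set
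\[
\nu(X)=\{(\epsilon,K):\ Y\to_{T(\epsilon,K)}X\text{ for some }Y\le^*X\}
\]
is non-empty for every $X$. The map $\nu$ is monotone by \eqref{mono}. Lemma \ref{stab} gives $X^0$ and a pair $(\epsilon,K)$ which belongs to $\nu(X)$ for all $X\le X^0$. Put $T=T(\epsilon,K)$, and let $L\le X^0$ be given by Proposition \ref{key}. Choose $Y^0\le^*L$ with $Y^0\to_TL$.

Let $M\le L$ in $bb(\DQ)$. We claim that $Y^0$ is $K^2$-equivalent to a block sequence of $M$. In $G_T(L,M)$, let II follow her winning strategy. Player I keeps an auxiliary position $q_k\in W_T(Y^0,L)$, starting with $q_0=\emptyset$. When II chooses $n_k$, he extends it to
\[
q_{k+1}=q_k\cc(r_k,a_k,0)\in W_T(Y^0,L),\qquad n_k<a_k\le L,
\]
and plays $a_k$. Player II answers with $(s_k,t_k,0)$, where $a_k\le s_k$ and $t_k\le M$. By the definition of $T$,
\[
Y^0=r_0\cc r_1\cc\cdots\ \sim_K\ a_0^\epsilon\cc a_1^\epsilon\cc\cdots,
\qquad
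s_0\cc s_1\cc\cdots\ \sim_K\ t_0^\epsilon\cc t_1^\epsilon\cc\cdots .
\]
Let $\Phi$ be the linear map which sends each $s_k$, term by term, to $t_k^\epsilon$. Then $K^{-1}\|x\|\le\|\Phi x\|\le K\|x\|$ on its domain, so
\[
Y^0\ \sim_{K^2}\ \Phi(a_0^\epsilon)\cc\Phi(a_1^\epsilon)\cc\cdots .
\]
The terms of $a_k$ are successive combinations of the terms of $s_k$. The map $\Phi$ preserves their order if $\epsilon=+$ and reverses it if $\epsilon=-$. In both cases $\Phi(a_k^\epsilon)$ is a block sequence in $[t_k]$. Since $t_0<t_1<\cdots$, the sequence on the right is a block sequence of $M$, as claimed.

Let $X$ be a tail of $Y^0$ with $X\le L$. It is $K^2$-equivalent to a block sequence of each $M\le X$ in $bb(\DQ)$. By perturbation, $X$ satisfies (2) with constant $2K^2$.
\end{proof}

\begin{obs}
A basis with property (2) spans a minimal space, which therefore has no hereditarily indecomposable subspace \cite{GM}. By Gowers' first dichotomy \cite{Go}, the basis has an unconditional block sequence, and so it is itself unconditional. Thus (2) also holds, with another constant, if the further block sequences are required to be normalized.
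\end{obs}

\begin{obs}\label{rem:S}
A basis may be permutatively equivalent to a block sequence of each of its block sequences without being block equivalence minimal. Let $(e_n)_n$ be the basis of Schlumprecht's space. It is $1$-subsymmetric, it is block equivalence minimal \cite{AS}, and successive vectors satisfy $\|\sum_{i=1}^nu_i\|\ge\sum_{i=1}^n\|u_i\|/\log_2(n+1)$. By \cite{KL}, for each $n$ there are $n$ disjointly and finitely supported vectors which are $2$-equivalent to the basis of $\ell_\infty^n$. Place these families on successive intervals, and permute each interval so that its family becomes successive. Call the permuted basis $(f_n)_n$.

Every block sequence of $(f_n)_n$ has a subsequence which is a block sequence of $(e_n)_n$. It therefore has a further block sequence equivalent to $(e_n)_n$, that is, permutatively equivalent to $(f_n)_n$. On the other hand, the lower estimate shows that $(f_n)_n$ is not equivalent to any block sequence of $(e_n)_n$. So $(f_n)_n$ is not block equivalence minimal.
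\end{obs}

\subsection{Corollaries from the main dichotomy}

Applying Theorem \ref{main} to Example \ref{ex:adm}, with $\HH=bb(D)$, gives the following extension of Theorem \ref{CFthm}.

\begin{coro}\label{cor:adm}
Let $\A_E\subseteq(\DD_E)^\omega$ be any analytic set satisfying {\rm(i)} and {\rm(ii)} of Example \ref{ex:adm}. Then some $\DD_E$-block subspace of $E$ is $\A_E$-tight or $\A_E$-minimal.
\end{coro}

In the next statement, tightness of a space in a basis or in a finite-dimensional decomposition is defined by intervals, using the spans of the subsequences.

\begin{coro}\label{cor:spaces}
Let $\preceq$ be an analytic quasi-order on $SB$ which is weaker than isomorphic embeddability, for instance Lipschitz, uniform or coarse embeddability.
\begin{itemize}
\item[(a)] Every Banach space has a subspace $V$ with a basis such that either $V\preceq Z$ for every subspace $Z$ of $V$, or every subspace of $V$ is $\preceq$-tight in the basis. In the second case $V$ has continuum many pairwise $\preceq$-incomparable subspaces.
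\item[(b)] Every non-Hilbertian Banach space has a non-Hilbertian subspace $V$ with a finite-dimensional decomposition such that either $V\preceq Z$ for every non-Hilbertian subspace $Z$ of $V$, or every such $Z$ is $\preceq$-tight in the decomposition.
\end{itemize}
\end{coro}

For isomorphic embeddability, (a) is due to Ferenczi and Rosendal \cite{FR}, the existence of incomparable subspaces is due to Rosendal \cite{R1}, and (b) is due to Cuellar Carrera, de Rancourt and Ferenczi \cite{CRF}.

\begin{proof}
(a) Pass to a subspace $E$ with a basis. Apply Theorem \ref{main} to Example \ref{ex:spaces} with $\HH=bb(\DQ)$, and put $V=[X]$. Every subspace $Z$ of $V$ contains an isomorphic copy of $[Y]$ for some $Y\le X$ in $\HH$, so that $[Y]\preceq Z$. In the minimal case, $V\preceq[Y]\preceq Z$. In the tight case, the intervals which work for $Y$ also work for $Z$.

In the tight case the analytic set $\{(A,B):X|A\preceq X|B\}$ of pairs of infinite sets has meager sections. By the theorems of Kuratowski--Ulam and Mycielski \cite[8.41 and 19.1]{Ke}, there is a Cantor set of indices giving pairwise incomparable subspaces.

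(b) For a finite-dimensional space $G$, let $d(G)$ be its Banach--Mazur distance to a Euclidean space. A space is non-Hilbertian exactly when $d$ is unbounded on its finite-dimensional subspaces \cite{Kw}, and this property passes to subspaces of finite codimension.

Regard the given space as a subspace of $E=C[0,1]$, and fix a normalized basis of $E$. Let $D$ be the set of non-empty finite subsets of $\DQ$, and let $\HH$ consist of those $X\in bb(D)$ for which $[X]$ is non-Hilbertian. This family is closed under tails. Given $X_0\ge X_1\ge\cdots$ in $\HH$, we can choose successive blocks $y_k\le X_k$ with $d([y_k])\ge k$. So $\HH$ is diagonal.

Next, let $X\in bb(D)$ and let $Z$ be a non-Hilbertian subspace of $[X]$. We show that $[Y]$ embeds isomorphically into $Z$ for some $Y\le X$ in $\HH$. Having chosen $y_0<\dots<y_{k-1}$, take a tail $X'$ of $X$ supported after them, and a finite-dimensional $G_k\subseteq Z\cap[X']$ with $d(G_k)\ge k$. Approximating a basis of $G_k$ gives a block $y_k\le X'$ in $D$ and a linear bijection $\Phi_k:[y_k]\to G_k$ with $\|\Phi_ku-u\|\le\delta_k\|u\|$. If $\sum_k\delta_k$ is small relative to the basis constant, the maps $\Phi_k$ combine to an isomorphic embedding of $[y_k]_k$ into $Z$, and $(y_k)_k\in\HH$.

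In particular, the span of some $X^0\in\HH$ embeds into the given space. Apply Theorem \ref{main} below $X^0$, and conclude as in (a).
\end{proof}

\subsection{The hypotheses of the main dichotomy}

\begin{prop}\label{sharp}
Let $D=\{e_n:n\in\N\}$ and $\HH=bb(D)$. The conclusion of Theorem \ref{main} fails for some Borel relation containing $\le$, and also for some quasi-order containing $\le$.
\end{prop}

\begin{proof}
Identify each $X\in bb(D)$ with an increasing function $\N\to\N$. If $Y\le X$, then $Y(n)\ge X(n)$ for all $n$. For every $X$ and every infinite $N\subseteq\N$,
\begin{equation}\label{growth}
\{B:\ (X|B)(n)\le X(2n)\text{ for infinitely many }n\in N\}\quad\text{is comeager.}
\end{equation}
Indeed, if $n\ge|\sigma|$, the inequality holds at $n$ for all infinite $B\in\NN_{\sigma\cc1^{n+1}}$.

First let $Y\mathrel RZ$ mean that $Z(n)\le Y(2n)$ for infinitely many $n$. This relation is Borel and contains $\le$. By \eqref{growth}, $X\mathrel RX|B$ for comeager many $B$, so (1) fails for every $X$. A sufficiently sparse subsequence of $X$ shows that (2) fails too.

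Next let $(f_\xi)_{\xi<\mathfrak b}$ be a family in $\N^\N$ of least cardinality which is unbounded for eventual domination. Let $\rk Z$ be the least $\xi$ such that $f_\xi(n)>Z(n)$ for infinitely many $n$. Put $Y\preceq Z$ if $\rk Y\ge\rk Z$. This is a quasi-order containing $\le$. Proper initial segments of the family are bounded, so every $X$ has subsequences of arbitrarily large rank below $\mathfrak b$. Thus (2) fails. Choose $\xi$ such that $f_\xi(n)>X(2n)$ for infinitely many $n$, and choose $Y\le X$ of rank at least $\xi$. By \eqref{growth}, $Y\preceq X|B$ for comeager many $B$. Thus (1) fails.
\end{proof}

\subsection{Corollaries from the main dichotomy: subsequences}

Taking $D=\{e_n:n\in\N\}$ and isomorphic embeddability in Theorem \ref{main}, we obtain the following.

\begin{coro}\label{cor:subseq}
Every basic sequence has a subsequence $X$ such that either $[X]$ embeds isomorphically into the span of every subsequence of $X$, or the span of every subsequence of $X$ is tight in $X$.
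\end{coro}

For embeddings which send basis vectors to basis vectors, the minimal alternative can be improved to ``spreading'' \cite{CF}. Theorem \ref{example} shows that this is impossible in Corollary \ref{cor:subseq}.

We use Pe\l czy\'nski's space $U$ \cite{Pl}; see also \cite[Theorem 2.d.10]{LT}. It has a normalized unconditional basis $(u_k)_{k\ge1}$ such that every normalized unconditional basic sequence is equivalent to a subsequence of $(u_k)_k$. We may assume that this basis is $1$-unconditional.

We recall why a space $V$ with an unconditional basis which contains a complemented copy of $U$ is isomorphic to $U$. The space $\ell_2(V)$ has an unconditional basis, so $U\simeq\ell_2(V)\oplus W$ for some $W$. Hence $U\simeq V\oplus U$. In particular $U\simeq U\oplus U$, and $V\simeq U\oplus W'$ then gives $V\simeq U\oplus V\simeq U$.

The first term of the norm below uses symmetric norms at widely separated scales. This idea comes from the classical complemented embedding of a space with an unconditional basis into one with a symmetric basis \cite[Section 3.b]{LT}.

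\begin{proof}[Proof of Theorem \ref{example}]
In this proof indices start at $1$. Put $m_j=2^{j^2}$, and for $x\in c_{00}$ define
\[
|x|_j=\frac1{m_j}\max\Big\{\sum_{i\in G}|x(i)|:\ |G|\le m_j^2\Big\}.
\]
A \emph{$j$-vector} is a vector $m_j^{-1}\mathbf 1_G$ with $|G|=m_j^2$. If $z$ is a $j$-vector, then $|z|_l=\theta_{jl}:=\min\{m_j/m_l,\,m_l/m_j\}$. We have $\theta_{jj}=1$ and, summing over all ordered pairs,
\begin{equation}\label{theta}
\sum_{j\ne l}\theta_{jl}\le2\sum_{j\ge2}(j-1)2^{1-2j}=\frac49<1.
\end{equation}
Let $\mathcal S$ be the Schreier family of finite sets $G$ with $|G|\le\min G$. Let $V$ be the completion of $c_{00}$ for the norm
\[
\|x\|=\max\Big\{\Big\|\sum_k|x|_{2k}\,u_k\Big\|_U,\ \sup_{G\in\mathcal S}\sum_k|\mathbf 1_Gx|_{2k-1}\Big\}.
\]
The unit vectors $(e_i)_i$ form a $1$-unconditional basis of $V$. They all have the same norm, so a constant multiple of this basis is normalized. Fix an infinite set $N$ of indices, and put $V_N=[e_i:i\in N]$.

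\smallskip
\emph{The space $V_N$ is isomorphic to $U$.} Choose successive sets $G_k\subseteq N$ with $|G_k|=m_{2k}^2$, and put $z_k=m_{2k}^{-1}\mathbf 1_{G_k}$. For finitely supported scalars $(a_k)$ we have $|\sum_ka_kz_k|_l\le\sum_k|a_k|\theta_{2k,l}$. By \eqref{theta},
\[
\Big\|\sum_ka_kz_k\Big\|\le\Big\|\sum_ka_ku_k\Big\|_U+\max_k|a_k|\le2\Big\|\sum_ka_ku_k\Big\|_U .
\]
So $Ju_k=z_k$ defines a bounded operator $J:U\to V_N$. Put $f_k(x)=m_{2k}^{-1}\sum_{i\in G_k}x(i)$. Since $|f_k(x)|\le|x|_{2k}$, the formula $Qx=\sum_kf_k(x)u_k$ defines an operator $Q:V_N\to U$ of norm at most $1$. As $f_k(z_l)=\delta_{kl}$, the product $QJ$ is the identity of $U$. Thus $V_N$ contains a complemented copy of $U$, and $V_N\simeq U$.

\smallskip
\emph{The sequence $(e_i)_{i\in N}$ is not spreading.} Choose odd integers $j_1<j_2<\cdots$ and successive sets $H_l\subseteq N$ with $|H_l|=m_{j_l}^2$ and
\[
m_{j_l}^2\ge2^l\max H_{l-1}\qquad(l\ge2).
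\]
Put $h_l=m_{j_l}^{-1}\mathbf 1_{H_l}$ and $x_r=\sum_{2^r\le l<2^{r+1}}h_l$. We check that $\|x_r\|\le3$. The first term of the norm is at most $1$ by \eqref{theta}, because all the $j_l$ are odd. For the second, let $G\in\mathcal S$ meet the support of $x_r$, and let $l_0$ be least such that $G$ meets $H_{l_0}$. Then $|G|\le\max H_{l_0}$, so for $l>l_0$,
\[
|\mathbf 1_Gh_l|_{j_l}\le|G|/m_{j_l}^2\le2^{-l}.
\]
Using \eqref{theta} again,
\[
\sum_k|\mathbf 1_Gx_r|_{2k-1}\le1+\sum_l|\mathbf 1_Gh_l|_{j_l}\le1+1+\sum_{l>l_0}2^{-l}\le3 .
\]

The vectors $x_r$ are successive. So there is an increasing map $\varphi:N\to N$ such that $\varphi(\supp x_r)\in\mathcal S$ for every $r$. Let $x_r'$ be the image of $x_r$ under $e_i\mapsto e_{\varphi(i)}$. Then $|x'_r|_{j_l}\ge1$ for $2^r\le l<2^{r+1}$, and the support of $x_r'$ belongs to $\mathcal S$. Hence $\|x_r'\|\ge2^r$. Therefore $(e_i)_{i\in N}$ is not equivalent to its subsequence $(e_{\varphi(i)})_{i\in N}$.
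\end{proof}

Theorem \ref{perm} shows that, after passing to a block sequence, minimality for permutations of block sequences implies block equivalence minimality. Our proof depends on the supports not being interleaved, and we do not know the answer to the following.

\begin{question}
Suppose that a basis is equivalent to a disjointly supported sequence in each of its block subspaces. Must it have a block equivalence minimal block sequence?
\end{question}

\begin{thebibliography}{99}

\bibitem{Go} W.~T.~Gowers, \emph{An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. (2) \textbf{156} (2002), 797--833.

\bibitem{Pe} A.~M.~Pelczar, \emph{Subsymmetric sequences and minimal spaces}, Proc. Amer. Math. Soc. \textbf{131} (2003), 765--771.

\bibitem{Fe} V.~Ferenczi, \emph{Minimal subspaces and isomorphically homogeneous sequences in a Banach space}, Israel J. Math. \textbf{156} (2006), 125--140. See also arXiv:math/0502054.

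\bibitem{FR} V.~Ferenczi and Ch.~Rosendal, \emph{Banach spaces without minimal subspaces}, J. Funct. Anal. \textbf{257} (2009), 149--193.

\bibitem{R2} Ch.~Rosendal, \emph{$\alpha$-minimal Banach spaces}, arXiv:1104.3543.

\bibitem{CRF} W.~Cuellar Carrera, N.~de Rancourt and V.~Ferenczi, \emph{Local Banach-space dichotomies and ergodic spaces}, arXiv:2005.06458.

\bibitem{CF} A.~C.~C\'aceres-Rigo and V.~Ferenczi, \emph{Tight-minimal dichotomies in Banach spaces}, arXiv:2312.00721.

\bibitem{FG} V.~Ferenczi and G.~Godefroy, \emph{Tightness of Banach spaces and Baire category}, arXiv:1111.6444.

\bibitem{Ke} A.~S.~Kechris, \emph{Classical Descriptive Set Theory}, Graduate Texts in Mathematics 156, Springer, 1995.

\bibitem{GM} W.~T.~Gowers and B.~Maurey, \emph{The unconditional basic sequence problem}, J. Amer. Math. Soc. \textbf{6} (1993), 851--874.

\bibitem{AS} G.~Androulakis and Th.~Schlumprecht, \emph{The Banach space $S$ is complementably minimal and subsequentially prime}, Studia Math. \textbf{156} (2003), 227--242.

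\bibitem{KL} D.~Kutzarova and P.-K.~Lin, \emph{Remarks about Schlumprecht space}, Proc. Amer. Math. Soc. \textbf{128} (2000), 2059--2068.

\bibitem{R1} Ch.~Rosendal, \emph{Incomparable, non-isomorphic and minimal Banach spaces}, Fund. Math. \textbf{183} (2004), 253--274.

\bibitem{Kw} S.~Kwapie\'n, \emph{Isomorphic characterizations of inner product spaces by orthogonal series with vector valued coefficients}, Studia Math. \textbf{44} (1972), 583--595.

\bibitem{Pl} A.~Pe\l czy\'nski, \emph{Universal bases}, Studia Math. \textbf{32} (1969), 247--268.

\bibitem{LT} J.~Lindenstrauss and L.~Tzafriri, \emph{Classical Banach Spaces I: Sequence Spaces}, Springer, 1977.

\end{thebibliography}

\end{document}
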